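\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,booktabs,geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\title{Isometry classes of $\mathfrak z$-standard Sasaki solvmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cg}{\check{\mathfrak{g}}}
\newcommand{\tg}{\tilde{\mathfrak{g}}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
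\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\Span}[1]{\operatorname{Span}\left\{#1\right\}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\maketitle

\begin{abstract}
We classify $\lie z$-standard pseudo-Riemannian Sasaki solvmanifolds up to isometry and $\cD$-homothety in two situations: in every dimension when the K\"ahler reduction is abelian, and in dimension at most $9$ with no assumption on the reduction.

Both lists are free of repetitions. There are exactly $11$, $34$ and $123$ classes in dimensions $5$, $7$ and $9$. In every odd dimension from $11$ on, there are uncountably many.
\end{abstract}

\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnotetext{\emph{MSC class 2020}: \emph{Primary} 53C25; \emph{Secondary} 53C30, 53C50, 22E25}
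\renewcommand{\thefootnote}{\arabic{footnote}}

\section*{Introduction}
Sasaki structures of indefinite signature go back to Takahashi~\cite{Tak}. Locally, they are determined by the pseudo-K\"ahler geometry transverse to the Reeb field. Invariant examples on solvable Lie groups are much more plentiful than in the Riemannian case, because many nonabelian nilpotent Lie algebras carry an indefinite K\"ahler metric (see~\cite{CFU}).

Conti, Rossi and Segnan Dalmasso~\cite{CRS1} singled out the class of \emph{$\lie z$-standard} Sasaki Lie algebras. In dimension $2n+3$, each of them is built from a nilpotent pseudo-K\"ahler Lie algebra $\cg$ of dimension $2n$, called the \emph{K\"ahler reduction}, a sign $\tau$, and a complex-linear derivation $D$ of $\cg$. The symmetric part $S$ and the skew-symmetric part $A$ of $D$ must satisfy
\begin{equation}\label{eq:quadratic}
[S,A]=hS-2S^2
\end{equation}
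for some real number $h$. The main theorems of~\cite{CRS1} list these structures, up to isometry and $\cD$-homothety, in dimension $5$, and in dimension $7$ when $\cg$ is abelian. The second list contains families with a real parameter, and it is not determined there which entries are isometric. In~\cite{CRS2} the same authors treat dimension $7$, and abelian reductions of any dimension, under the additional hypothesis that the metric is Einstein, which forces $S=\pm\id$. Related work on the pseudo-K\"ahler side includes the classification of the almost abelian case in~\cite{CG} and the theory of oxidations in~\cite{BBL}, where the case $h=0$ of~\eqref{eq:quadratic} reappears.

In this paper we make no curvature assumption, and we solve the isometry problem as well as the problem of listing the structures. We first show that~\eqref{eq:quadratic} can be solved for $A$ exactly when the spectrum of $S$ is contained in $\{0,h/2\}$ (Proposition~\ref{prop:spectrum}). We then show that, for any reduction, the Sasaki manifold does not depend on $A$, and we give a transverse K\"ahler potential (Theorem~\ref{thm:potential}). For $S=\id$, independence of $A$ was proved in~\cite{CRS2}. The potential is an instance of the Calabi ansatz~\cite{Calabi,HS}, whose relevance to the Einstein case was also observed in~\cite{CRS2}.

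It follows that the structures with abelian reduction are classified in every dimension by signed Jordan types. We determine all coincidences and count the classes (Theorem~\ref{thm:abelian}). Next, we remove the hypothesis on the reduction in low dimensions. Nonabelian reductions give no new class in dimension $7$, and exactly thirty new classes in dimension $9$. The totals in dimensions $5$, $7$ and $9$ are $11$, $34$ and $123$ (Theorem~\ref{thm:nine}).

Dimension $9$ is the last one in which a finite list exists: from dimension $11$ on there are continuous families of distinct classes (Theorem~\ref{thm:eleven}). We do not classify the structures with nonabelian reduction in that range.

\section{$\lie z$-Standard Sasaki Lie algebras}
In this section we fix notation and recall the construction of~\cite{CRS1}.

A Sasaki structure $(\phi,\xi,\eta,\tilde g)$ is normalized by $\tilde g(\xi,\xi)=1$ and $d\eta=2\tilde g(\cdot,\phi\cdot)$, so that $\nabla\xi=-\phi$. The \emph{$\cD$-homothety} of ratio $a>0$ replaces it with $(\phi,a^{-1}\xi,a\eta,a\tilde g+(a^2-a)\eta\otimes\eta)$. A Sasaki Lie algebra is \emph{$\lie z$-standard} if it is an orthogonal semidirect product $\tg=\g\rtimes\Span{e_0}$, where $\g$ is nilpotent and $\phi(e_0)$ is a central element of $\g$.

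\begin{definition}
A \emph{datum} $(\cg,D,h,\tau)$ consists of a nilpotent Lie algebra $\cg$ of dimension $2n$ with a pseudo-K\"ahler structure $(g,J,\omega=g(\cdot,J\cdot))$, a real number $h$, a sign $\tau=\pm1$, and a derivation $D$ commuting with $J$, such that $S=\frac12(D+D^*)$ and $A=\frac12(D-D^*)$ satisfy~\eqref{eq:quadratic}.
\end{definition}

\begin{proposition}[{\cite[Corollary~4.4 and Proposition~5.1]{CRS1}}]\label{prop:CRS}
Given a datum, let $\tg=\cg\oplus\Span{b,\xi,e_0}$ be the Lie algebra whose nontrivial brackets are
\begin{gather*}
[X,Y]=[X,Y]_{\cg}+2\tau\omega(SX,Y)b-2\omega(X,Y)\xi,\\
[e_0,X]=DX,\qquad [e_0,b]=hb-2\tau\xi,\qquad X,Y\in\cg.
\end{gather*}
Extend $g$ so that $b,\xi,e_0$ are orthogonal to each other and to $\cg$, with square norms $\tau,1,\tau$. Set $\phi|_{\cg}=J$, $\phi(b)=e_0$, $\phi(e_0)=-b$. This defines a $\lie z$-standard Sasaki structure with Reeb vector $\xi$, and every $\lie z$-standard Sasaki Lie algebra is of this form.
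\end{proposition}

Changing the signs of $e_0$ and $b$ turns $(D,h)$ into $(-D,-h)$. A $\cD$-homothety turns $(g,D,h)$ into $(ag,a^{-1/2}D,a^{-1/2}h)$. For classification purposes we can therefore assume $h\in\{0,2\}$.

We regard $\cg$ as a complex vector space, and write $\langle\cdot,\cdot\rangle$ for the Hermitian form with real part $g$, linear in the first argument. Hermitian forms are identified with the corresponding quadratic forms; thus $g(X)=\langle X,X\rangle$. We set
\[s(X)=\langle SX,X\rangle,\qquad \sigma=\omega(S\cdot,\cdot).\]
For a covariant tensor $T$, let $D\cdot T=\frac{d}{dt}|_{t=0}(e^{tD})^*T$. Since $SD+D^*S=2S^2+[S,A]$, the definition of $S$ and equation~\eqref{eq:quadratic} amount to
\begin{equation}\label{eq:pencil}
D\cdot g=2s,\qquad D\cdot s=hs.
\end{equation}
In particular, $\sigma=\frac12D\cdot\omega$ is closed.

We denote by $\tilde G$, $\check G$ and $K$ the simply connected groups with Lie algebras $\tg$, $\cg$ and $\lie k=\tg/\Span{\xi}$. The group $K$ is pseudo-K\"ahler, and a $\cD$-homothety multiplies its metric by $a$.

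\begin{lemma}\label{lemma:lift}
Given two data, every holomorphic isometry $K\to K'$ lifts to an isomorphism of Sasaki manifolds $\tilde G\to\tilde G'$.
\end{lemma}
\begin{proof}
The projection $\tilde G\to K$ is a principal $\R$-bundle with connection $\eta$ and curvature $2\omega_K$. Moreover $\tilde g=g_K+\eta\otimes\eta$, and $\phi$ is the horizontal lift of $J$. Since $K$ is contractible, two connections with the same curvature are gauge equivalent.
\end{proof}

The phrase ``up to isometry and $\cD$-homothety'' has a strong and a weak reading.
\begin{definition}
Two Sasaki Lie algebras are \emph{equivalent} if, after a $\cD$-homothety, their simply connected groups are isomorphic as Sasaki manifolds. They are \emph{weakly equivalent} if, after applying a $\cD$-homothety to each, the groups are locally isometric.
\end{definition}
Our lists will be complete up to equivalence, and free of repetitions up to weak equivalence.

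\section{The quadratic equation}
In this section we study~\eqref{eq:quadratic} on a complex vector space $V$ with a nondegenerate Hermitian form.

We use the canonical form of a self-adjoint operator $S$ with real spectrum~\cite[Theorem~5.1.1]{GLR}. The space $V$ is an orthogonal sum of blocks. Each block has an eigenvalue $\lambda$, a size $l$, a sign $\eps=\pm1$, and a basis $X_1,\dots,X_l$ such that
\begin{equation}\label{eq:block}
SX_j=\lambda X_j+X_{j+1}\quad(X_{l+1}=0),\qquad \langle X_i,X_j\rangle=\eps\,\delta_{i+j,l+1}.
\end{equation}
We call the unordered list of the triples $(\lambda,l,\eps)$ the \emph{type} of $S$. Thus, a type assigns to each eigenvalue a \emph{signed partition}, meaning a partition with a sign attached to each part.

The numbers of blocks $(\lambda,l,1)$ and $(\lambda,l,-1)$ are the numbers of positive and negative squares of the form $\langle(S-\lambda)^{l-1}\cdot,\cdot\rangle$ on $\ker(S-\lambda)^l$. Hence the type is a complete invariant under unitary conjugation, and it is also preserved by real isometries that intertwine two such operators. If $S$ is nilpotent, multiplying it by a positive number does not change its type, and multiplying it by $-1$ reverses the signs of the blocks of even size.

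\begin{proposition}\label{prop:spectrum}
Let $S$ be self-adjoint and $h\in\R$. There is a skew-adjoint $A$ satisfying~\eqref{eq:quadratic} if and only if every eigenvalue of $S$ is $0$ or $h/2$.
\end{proposition}
\begin{proof}
Suppose that $A$ exists. Let $\Pi$ be the spectral projection of $S$ for an eigenvalue $\lambda\in\C$. As $\Pi$ commutes with $S$,
\[0=\Tr(\Pi[S,A])=(h\lambda-2\lambda^2)\Tr\Pi,\]
so $\lambda\in\{0,h/2\}$.

For the converse, it suffices to consider one block~\eqref{eq:block}. Let $N=S-\lambda$ and $EX_j=(j-\frac{l+1}2)X_j$. Then $E$ is skew-adjoint and $[E,N]=N$. Therefore
\begin{equation}\label{eq:A}
A=(4\lambda-h)E+EN+NE
\end{equation}
is skew-adjoint. Using $2\lambda^2=h\lambda$, we get $[A,S]=(4\lambda-h)N+2N^2=2S^2-hS$.
\end{proof}

If $V$ is viewed as an abelian Lie algebra, $D=S+A$ is a derivation. We write $\lie s(S,h,\tau)$ for the Sasaki Lie algebra defined by the datum $(V,S+A,h,\tau)$, with $A$ given on each block by~\eqref{eq:A}.

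\section{K\"ahler potentials and curvature}
In this section the reduction $\cg$ is arbitrary. We describe $K$ in holomorphic coordinates and obtain isometry invariants of $\tilde G$.

A real function $F$ is a \emph{potential} for the Hermitian form $\sum F_{j\bar k}\,dz^jd\bar z^k$, where subscripts denote derivatives. With our conventions, the associated $2$-form is $\frac14d(dF\circ J)$. Define $\psi$ on the interval $\{\rho\in\R\mid 2+h\rho>0\}$ by
\[\psi(0)=0,\qquad \psi'(\rho)=\frac{2\rho}{2+h\rho}.\]
Thus $\psi=\frac12\rho^2$ for $h=0$, and $\psi=\rho-\log(1+\rho)$ for $h=2$.

\begin{theorem}\label{thm:potential}
Up to isomorphism, the Sasaki manifold $\tilde G$ depends only on the pseudo-K\"ahler Lie algebra $\cg$ and on $S$, $h$, $\tau$. If $P$ and $Q$ are potentials on $\check G$ for $g$ and $s$, then $K$ is holomorphically isometric to the domain $\{2+h\rho>0\}$ in $\check G\times\C$ with the potential
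\begin{equation}\label{eq:F}
F=P+\tau\psi(\rho),\qquad \rho=w+\bar w-\tau Q,
\end{equation}
where $w$ is the coordinate on $\C$. The same description holds locally over $\check G$ for local potentials.
\end{theorem}
\begin{proof}
Let $K_0\subset K$ be the subgroup with Lie algebra $\cg\oplus\Span b$. It is a principal $\R$-bundle over $\check G$. The left-invariant form $\theta$ with $\theta(b)=1$ and $\theta|_{\cg}=0$ satisfies $d\theta=-2\tau\sigma$.

Identify $K_0\times\R$ with $K$ by $(p,t)\mapsto p\exp te_0$. The Maurer--Cartan form of $K$ becomes $e^{-t\ad e_0}(p^{-1}dp)+e_0\,dt$, where $\ad e_0$ acts as $D$ on $\cg$ and as $h$ on $b$. By~\eqref{eq:pencil},
\[(e^{-tD})^*\sigma=e^{-ht}\sigma,\qquad (e^{-tD})^*\omega=\omega-2u\sigma,\qquad u=\int_0^te^{-ht'}dt'.\]
Consequently,
\[\omega_K=\omega-2u\sigma+\tau e^{-ht}dt\wedge\theta=\omega+\tau d(u\theta).\]
Since $e^{-tD}$ commutes with $J$, the $(1,0)$-forms of $K$ are spanned by those of $\check G$ and by $dt-ie^{-ht}\theta$. None of these expressions involves $A$, so the first claim follows from Lemma~\ref{lemma:lift}.

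Now put $r=\int_0^te^{ht'}dt'$. This coordinate ranges over $\{1+hr>0\}$, and $u=r/(1+hr)$. The form $dr-i\theta$ has type $(1,0)$, so $\theta=dr\circ J$. The form $\theta+\frac\tau2dQ\circ J$ on $K_0$ is closed. Hence it equals $d\nu$, where $\nu$ restricts to an affine coordinate on each fibre. Set $w=r+\frac\tau2Q-i\nu$. Then
\[dw=(dr-i\theta)+\tfrac\tau2(dQ-i\,dQ\circ J)\]
has type $(1,0)$, and $\rho=2r$. Thus $w$ and the projection to $\check G$ give a biholomorphism onto the stated domain. Finally, $\psi'(\rho)=2u$, so $\frac14d(\psi(\rho))\circ J=u\theta$ and $F$ is a potential for $\omega_K$. The argument applies equally over a ball in $\check G$.
\end{proof}

\begin{example}
In rows 9--11 of~\cite[Table~1]{CRS1}, the real parameter $\lambda$ only enters the skew-symmetric part of the derivation. It therefore has no effect on the Sasaki manifold.
\end{example}

\begin{corollary}\label{cor:constant}
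If there is a biholomorphism $\check G\cong\C^n$ under which $g$ and $s$ have constant coefficients, then $\tg$ is equivalent to $\lie s(S,h,\tau)$. In particular, this holds when $\cg$ is abelian.
\end{corollary}
\begin{proof}
The Lie algebra $\lie s(S,h,\tau)$ exists by Proposition~\ref{prop:spectrum}, and the two data give the same potential~\eqref{eq:F}.
\end{proof}

We identify the tangent space of $K$ at the identity with $\cg\oplus\C$. Its elements are written $(\zeta,w)$, and its metric is $g(\zeta)+\tau|w|^2$.

\begin{proposition}\label{prop:ricci}
Let $m$ be the multiplicity of $h/2$ as an eigenvalue of the complex operator $S$. The Ricci operator of $K$ is
\[\Ric_K=-\tau h(m+2)\bigl(S\oplus\tfrac h2\bigr).\]
\end{proposition}
\begin{proof}
Choose local potentials that vanish at the identity together with their differentials. The metric of $K$ is $g-\psi's+\tau\psi''|\partial\rho|^2$, with $\partial\rho=dw-\tau\partial Q$. We have $1-\frac h2\psi'=(1+\frac h2\rho)^{-1}$ and $\psi''=(1+\frac h2\rho)^{-2}$. By Proposition~\ref{prop:spectrum},
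\[\det(F_{j\bar k})=\tau\det(P_{j\bar k})\,(1+\tfrac h2\rho)^{-m-2}.\]
The Ricci tensor has potential $-2\log|\det(F_{j\bar k})|$, and nilpotent pseudo-K\"ahler Lie algebras are Ricci-flat~\cite[Lemma~6.3]{FPS}. So $2(m+2)\log(1+\frac h2\rho)$ is a potential for the Ricci tensor. Its term of bidegree $(1,1)$ at the identity is $-\tau h(m+2)(s+\frac h2\tau|w|^2)$.
\end{proof}

A K\"ahler curvature tensor $R$ is determined by the polynomial of bidegree $(2,2)$
\[\cR(Z)=-\tfrac18\,g(R(Z,JZ)JZ,Z).\]
The \emph{kernel} of $R$ is the space of vectors $X$ with $R(X,\cdot)=0$; equivalently, the holomorphic derivative $\partial_X\cR$ vanishes. Let $F_{p,q}$ denote the term of bidegree $(p,q)$ in the Taylor expansion of a potential. Define a vector-valued holomorphic quadratic polynomial $C_F$ by $F_{2,1}(Z)=\langle C_F(Z),Z\rangle$. The usual formula $R_{i\bar jk\bar l}=-F_{i\bar jk\bar l}+F^{p\bar q}F_{ik\bar q}F_{p\bar j\bar l}$ then reads
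\begin{equation}\label{eq:bochner}
\cR=F_{2,2}-\langle C_F,C_F\rangle.
\end{equation}

\begin{lemma}\label{lemma:curvature}
Suppose that the expansions of $P$ and $Q$ at the identity contain no holomorphic or antiholomorphic terms. Then
\[\cR_K=P_{2,2}-2\re(\bar wQ_{2,1})+\tfrac\tau2s^2+h|w|^2s+\tfrac{\tau h^2}8|w|^4-g(C_P-wS\zeta).\]
\end{lemma}
\begin{proof}
Substituting $\psi=\frac12\rho^2-\frac h6\rho^3+\frac{h^2}{16}\rho^4+\dotsb$ in~\eqref{eq:F} gives
\begin{align*}
F_{2,1}&=P_{2,1}-ws-\tfrac{\tau h}2w^2\bar w,\\
F_{2,2}&=P_{2,2}-2\re(\bar wQ_{2,1})+\tfrac\tau2s^2+h|w|^2s+\tfrac{3\tau h^2}8|w|^4.
\end{align*}
Hence $C_F=(C_P-wS\zeta,-\frac h2w^2)$, and we apply~\eqref{eq:bochner}.
\end{proof}

An isometry need not preserve the Reeb field, so some care is required to turn $\Ric_K$ and $\cR_K$ into invariants of $\tilde g$. Let $R_1$ be the curvature tensor on $\tg$ with constant curvature $1$. Let $R_4$ be the tensor on $\lie k$ with constant holomorphic sectional curvature $4$; its polynomial is $-\frac12\langle Z,Z\rangle^2$ and its Ricci operator is $(2n+4)\id$. O'Neill's formula~\cite{ONeill} for $\pi\colon\tilde G\to K$ and the identity $\tilde R(X,Y)\xi=\eta(Y)X-\eta(X)Y$ (see~\cite{Tak}) give
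\begin{equation}\label{eq:oneill}
\tilde R-R_1=\pi^*(R_K-R_4)
\end{equation}
as covariant tensors. In particular, the Ricci operator of $\tilde G$ is $(\Ric_K-2)\oplus(2n+2)$ on $\xi^\perp\oplus\Span\xi$.

\begin{lemma}\label{lemma:type}
Suppose that two data with $h,h'\in\{0,2\}$ give locally isometric metrics after $\cD$-homotheties of ratios $a,a'$. Then $h=h'$. If $h=2$, then $a=a'$, $\tau=\tau'$, and $S$, $S'$ have the same type.
\end{lemma}
\begin{proof}
The signatures that define the type are additive over orthogonal sums. We can therefore cancel the contribution of the Reeb vector from the two Ricci operators, and find that $a^{-1}\Ric_K$ and $a'^{-1}\Ric_{K'}$ have the same type. The first operator is zero if $h=0$. If $h=2$, it has exactly one nonzero eigenvalue, namely $-2\tau(m+2)/a$, with multiplicity $m+1$. This determines $m$, $\tau$ and $a$, and then the type of $S\oplus1$. Removing one block $(1,1,\tau)$ leaves the type of $S$.
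\end{proof}

\begin{lemma}\label{lemma:reeb}
Suppose that $2n+4$ is not an eigenvalue of $\Ric_K$, or that $R_K$ has nonzero kernel. Then every local isometry from $\tilde G$ to another $\lie z$-standard group $\tilde G'$ maps $(\phi,\xi)$ to $\pm(\phi',\xi')$. It thus induces a complex-linear or antilinear isometry $\lie k\to\lie k'$ of vector spaces which preserves curvature.
\end{lemma}
\begin{proof}
Let $X$ be in the kernel of $R_K-R_4$. Then $\Ric_KX=(2n+4)X$. Moreover, if $Y$ is in the kernel of $R_K$,
\[0=\partial_X\partial_Y\bigl(\cR_K+\tfrac12\langle Z,Z\rangle^2\bigr)=\langle X,Z\rangle\langle Y,Z\rangle\quad\text{for all }Z.\]
Under either hypothesis, $X=0$. By~\eqref{eq:oneill}, the kernel of $\tilde R-R_1$ is spanned by $\xi$ at each point. The corresponding kernel on $\tilde G'$ contains $\xi'$. So $\xi$ is mapped to $\pm\xi'$, and $\phi=-\nabla\xi$ to $\pm\phi'$. The last statement follows from~\eqref{eq:oneill}.
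\end{proof}

\section{Nonabelian reductions of dimension at most six}
In this section we consider a datum with $h\in\{0,2\}$, $n\le3$ and $\cg$ nonabelian, so that $n$ is $2$ or $3$.

Six-dimensional nilpotent pseudo-K\"ahler Lie algebras and their curvature were studied in~\cite{CFU,Smolentsev}. We only need one result of~\cite{CFU}: their complex structure is always \emph{nilpotent}, meaning that the Lie algebra has a central series made of $J$-invariant ideals. This property passes to quotients by $J$-invariant ideals. Applying the result to $\cg\oplus\C$ shows that it holds for $n=2$ as well.

\begin{lemma}\label{lemma:line}
The center of $\cg$ contains a null complex line $L$ with $D(L)\subset L$ and $[\cg,\cg]\subset L^\perp$.
\end{lemma}
\begin{proof}
Let $\lie c$ be the largest $J$-invariant subspace of the center. It is $D$-invariant, and $d\omega=0$ gives $[\cg,\cg]\subset\lie c^\perp$. Suppose that $\lie c$ is nondegenerate. Then $\cg=\lie c\oplus\lie c^\perp$ is a direct sum of ideals, and $\lie c^\perp\ne0$ has a nilpotent complex structure. So $\lie c^\perp$ contains a central complex line, which contradicts the definition of $\lie c$.

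Hence $L=\lie c\cap\lie c^\perp$ is nonzero. It is totally null, so it is a line. If $L=\lie c$, we are done. Otherwise $n=3$ and $\dim_\C\lie c=2$. Then $L=\lie c^\perp$ is the complex span of $[\cg,\cg]$, which is $D$-invariant.
\end{proof}

We abbreviate $\vp^1\wedge\bar\vp^2$ to $\vp^{1\bar2}$, and so on.

\begin{proposition}\label{prop:four}
If $n=2$, then $\tg$ is equivalent to $\lie s(S,h,\tau)$.
\end{proposition}
\begin{proof}
Choose $(1,0)$-forms with $L=\ker\vp^1$ and $g=2\re(\vp^2\bar\vp^1)$. By Lemma~\ref{lemma:line}, $d\vp^1=0$ and $d\vp^2=\delta\vp^{1\bar1}$ for some $\delta\in\C$. So $\check G=\C^2$ with $\vp^1=dx$ and $\vp^2=dz+(\bar\delta x-\delta\bar x)dx$, and $g=2\re(dz\,d\bar x)$. Since $D(L)\subset L$, the form $s$ vanishes on $L$, whence $S(L)\subset L^\perp=L$. If $\lambda$ is the eigenvalue of $S$ on $L$, then $s-\lambda g$ is a constant multiple of $|dx|^2$. Corollary~\ref{cor:constant} applies.
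\end{proof}

For the rest of the section $n=3$. A complex basis $Z_1,Z_2,Z_3$ with dual basis $\vp^1,\vp^2,\vp^3$ is \emph{adapted} if $Z_3\in L$ and
\begin{equation}\label{eq:adapted}
g=2\re(\vp^3\bar\vp^1)+\eps|\vp^2|^2,\qquad \eps=\pm1.
\end{equation}
The following structure equations are a special case of the oxidations by a plane of~\cite{BBL}; we derive them directly.

\begin{lemma}\label{lemma:structure}
In any adapted basis, there are complex constants such that
\begin{equation}\label{eq:structure}
d\vp^1=0,\quad d\vp^2=v\vp^{1\bar1},\quad d\vp^3=\alpha\vp^{12}+\beta\vp^{1\bar2}+\gamma\vp^{2\bar1}+\delta\vp^{1\bar1},\qquad \alpha+\bar\beta=\eps\bar v.
\end{equation}
Conversely, \eqref{eq:adapted} and~\eqref{eq:structure} define a nilpotent pseudo-K\"ahler Lie algebra. If it is nonabelian, the $2$-form associated with a Hermitian form $\sum H_{jk}\vp^j\bar\vp^k$ is closed if and only if
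\begin{equation}\label{eq:closed}
H_{33}=0,\quad \bar vH_{32}=0,\quad \alpha H_{32}=\bar\gamma H_{23},\quad \alpha H_{31}+\bar\beta H_{13}=\bar vH_{22}+\bar\delta H_{23}.
\end{equation}
\end{lemma}
\begin{proof}
By Lemma~\ref{lemma:line}, $d\vp^1=0$, and neither $d\vp^2$ nor $d\vp^3$ involves $\vp^3$ or $\bar\vp^3$. By integrability, they have no $(0,2)$-part. The Lie algebra $L^\perp/L\cong\C$ is nilpotent of real dimension two, hence abelian. For $t\in\C$, the operator $\ad(tZ_1)$ acts on it by $y\mapsto\chi(t)y+ct\bar y$, with $\chi$ real-linear and $c$ constant. This map is nilpotent, so its trace and determinant vanish:
\[\re\chi(t)=0,\qquad |\chi(t)|=|ct|.\]
The first condition gives $\chi$ a nonzero kernel. The second then gives $c=0$ and $\chi=0$. Thus $d\vp^2=v\vp^{1\bar1}$. The component of $d\omega=0$ along $\vp^{12\bar2}$ shows that $d\vp^3$ has no term $\vp^{2\bar2}$. So the differentials have the stated form, and $d^2=0$ holds for all values of the constants.

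We now compute
\[\partial\sum H_{jk}\vp^{j\bar k}=\alpha\sum_kH_{3k}\vp^{12\bar k}+\sum_j\vp^j\wedge\bigl(\bar vH_{j2}\vp^{1\bar1}+H_{j3}(\bar\beta\vp^{2\bar1}+\bar\gamma\vp^{1\bar2}+\bar\delta\vp^{1\bar1})\bigr).\]
This vanishes if and only if the last two equations of~\eqref{eq:closed} hold and
\[\alpha H_{33}=\beta H_{33}=\gamma H_{33}=\bar vH_{32}+\bar\delta H_{33}=0.\]
For $H=g$, these conditions reduce to $\alpha+\bar\beta=\eps\bar v$. If they hold for some $H$ with $H_{33}\neq0$, then $\alpha=\beta=\gamma=0$, so $v=0$ and $\delta=0$, and $\cg$ is abelian.
\end{proof}

Equations~\eqref{eq:structure} are solved on $\C^3$ by
\begin{gather*}
\vp^1=dx,\qquad \vp^2=dy-v\bar x\,dx,\\
\vp^3=dz+(\eps\bar vx-\gamma\bar x)dy+(\beta\bar v|x|^2+f-\bar f)dx,\qquad f=\bar\beta y+\bar\delta x-\tfrac12\bar\gamma\bar vx^2.
\end{gather*}
This coframe is triangular, so all real vector fields with constant components in it are complete. It therefore identifies $\C^3$ with $\check G$. Substituting in~\eqref{eq:adapted}, we see that $g$ has the potential
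\begin{equation}\label{eq:P}
P=2\re(\bar xz)+\eps|y|^2-\re(\gamma\bar x^2y)+\bigl(\tfrac12\re(\beta\bar v)+\tfrac\eps4|v|^2\bigr)|x|^4.
\end{equation}
Two special cases will recur:
\[P_k=2\re(\bar xz)+\eps|y|^2+k|x|^4,\qquad P_*=2\re(\bar xz-\bar x^2y)+\eps|y|^2.\]
Taking $y-\frac12\eps\bar\gamma x^2$ as a coordinate in place of $y$ brings~\eqref{eq:P} to the form $P_k$, with $k$ real. A rescaling $(x,z)\mapsto(cx,z/\bar c)$ then makes $k$ equal to $0$ or $\pm1$.

Table~\ref{table} lists thirty data. In each row, $D\cdot{}$ commutes with $d$ and satisfies~\eqref{eq:pencil}, as one checks on the forms $\vp^j$. The potentials are read off from the coframe above. For instance, in row 6 we have $s=2\eps\re(\vp^3\bar\vp^2)$ and $\vp^3=dz-2\bar x\,dy+2(\bar y-y)dx$, so $s$ has the potential
\[Q_*=2\eps\re(\bar yz-2x|y|^2+x\bar y^2).\]

\begin{table}[ht]
\centering
\caption{The exceptional data in dimension $9$. In all rows $d\vp^1=0$, the metric is~\eqref{eq:adapted}, and $D$ is written in the basis $Z_1,Z_2,Z_3$. The signs in the last column are arbitrary; in row 5, $\eps=\tau$.}\label{table}
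{\footnotesize
\begin{tabular}{cccccccc}
\toprule
n. & $d\vp^2$ & $d\vp^3$ & $D$ & $h$ & $P$ & $Q$ & Signs\\
\midrule
1 & $2\vp^{1\bar1}$ & $(3\eps-k)\vp^{12}+(k-\eps)\vp^{1\bar2}$ & $0$ & $2$ & $P_k$ & $0$ & $\eps,\tau,k$\\[3pt]
2 & $2\vp^{1\bar1}$ & $(3\eps-k)\vp^{12}+(k-\eps)\vp^{1\bar2}$ & $\diag(\frac12,1,\frac32)$ & $2$ & $P_k$ & $P_k$ & $\eps,\tau,k$\\[3pt]
3 & $0$ & $2\vp^{2\bar1}$ & $\diag(-\frac12,1,\frac12)$ & $2$ & $P_*$ & $\eps|y|^2$ & $\eps,\tau$\\[3pt]
4 & $0$ & $2\vp^{2\bar1}$ & $\diag(1,0,1)$ & $2$ & $P_*$ & $P_*-\eps|y|^2$ & $\eps,\tau$\\[3pt]
5 & $2\vp^{1\bar1}$ & $4\tau\vp^{12}-2\tau\vp^{1\bar2}$ & $0$ & $0$ & $P_{-\tau}$ & $0$ & $\tau$\\[3pt]
6 & $0$ & $2(\vp^{12}-\vp^{1\bar2}+\vp^{2\bar1})$ & $2\eps\vp^2\otimes Z_1$ & $0$ & $P_*$ & $Q_*$ & $\eps,\tau$\\
\bottomrule
\end{tabular}}
\end{table}

In the next two proofs we write $D\cdot\vp^j=\sum_ka_{jk}\vp^k$. As $D$ preserves $L$, we have $a_{13}=a_{23}=0$. The derivation property reads $d(D\cdot\vp^j)=D\cdot d\vp^j$.

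\begin{proposition}\label{prop:invariant}
If $S(L)\subset L$, then $\tg$ is equivalent to a structure with abelian reduction, or to one in rows 1--5 of Table~\ref{table}.
\end{proposition}
\begin{proof}
Both $D$ and $D^*=2S-D$ preserve $L$. Hence $D$ and $S$ preserve $L^\perp$, and $a_{12}=0$. Let $\lambda$ and $\mu$ be the eigenvalues of $S$ on $L$ and on $L^\perp/L$; they lie in $\{0,h/2\}$. The Hermitian form $\kappa=s-\lambda g$ involves only $\vp^1$ and $\vp^2$, and $\kappa_{22}=\eps(\mu-\lambda)$. The equation $D\cdot g=2s$ gives
\begin{equation}\label{eq:diagonal}
a_{33}+\bar a_{11}=2\lambda,\qquad \re a_{22}=\mu.
\end{equation}

Suppose that $v=\gamma=0$ in some adapted basis. Then $P=P_0$, and $\kappa$ has constant coefficients in $dx,dy$, so Corollary~\ref{cor:constant} applies. We may thus assume that $(v,\gamma)\ne(0,0)$ in every adapted basis.

If $v\ne0$, then~\eqref{eq:closed} for $\kappa$ gives $\lambda=\mu$, and the derivation property for $\vp^2$ gives $a_{22}=2\re a_{11}$. If $\gamma\ne0$, the component along $\vp^{2\bar1}$ of the derivation property for $\vp^3$ gives $a_{33}=a_{22}+\bar a_{11}$. In both cases, \eqref{eq:diagonal} yields
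\begin{equation}\label{eq:weight}
2\re a_{11}=2\lambda-\mu.
\end{equation}
When $h=2$, equation~\eqref{eq:pencil} and $\lambda\in\{0,1\}$ also give
\begin{equation}\label{eq:kappa}
D\cdot\kappa=(2-2\lambda)\kappa.
\end{equation}
There are four cases.

\emph{Case 1: $h=2$ and $\lambda=\mu$.} Here $\kappa_{22}=0$ and $\re a_{11}=\lambda/2$. If $\kappa_{21}\ne0$, then~\eqref{eq:kappa} gives $a_{22}+\bar a_{11}=2-2\lambda$. Taking real parts, $\frac32\lambda=2-2\lambda$, which is false. So $\kappa_{21}=0$. Likewise, $\kappa_{11}\ne0$ would give $\lambda=2-2\lambda$. Therefore $\kappa=0$, and we can take $Q=\lambda P$. Choose coordinates in which $P=P_k$ with $k\in\{0,\pm1\}$. For $k=0$, Corollary~\ref{cor:constant} applies. Otherwise we have the potentials of row 1 or row 2.

\emph{Case 2: $h=2$ and $\mu=1-\lambda$.} Choose the adapted basis so that $SZ_2=\mu Z_2$. Then $\kappa_{21}=0$, $v=0$ and $\gamma\ne0$. If $\kappa_{11}\neq0$, then~\eqref{eq:weight} and~\eqref{eq:kappa} give $3\lambda-1=2-2\lambda$, which is false. So we can take $Q=\lambda P+\eps(\mu-\lambda)|y|^2$. Rescaling $x$ and $z$ turns $P$ into $P_*$, and we have the potentials of row 3 or row 4.

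In the remaining cases $h=\lambda=\mu=0$ and $\kappa=s$. We write $\equiv$ for equality modulo pluriharmonic terms and terms $2\re(\bar xp)$, where $p$ is a holomorphic polynomial in $x,y,w$. The latter are removed by the global change of coordinates $z\mapsto z+p$, because $z$ enters the potentials below only through $2\re(\bar xz)$. Equation~\eqref{eq:F} becomes
\[F\equiv P+\tau|w|^2-(w+\bar w)Q+\tfrac\tau2Q^2.\]

\emph{Case 3: $h=0$ and $s_{21}=0$.} We can take $P=P_k$ and $Q=s_{11}|x|^2$, with $k$ real. Then
\[F\equiv P_{k'}+\tau|w|^2,\qquad k'=k+\tfrac\tau2s_{11}^2,\]
and after rescaling $k'\in\{0,\pm1\}$. The same computation with $k=0$ shows that the values $k'=0$ and $k'=\tau$ arise from abelian reductions. Exchanging $(y,\eps)$ with $(w,\tau)$ shows that $k'=\eps$ does too. The only other possibility is $\eps=\tau=-k'$, which is row 5.

\emph{Case 4: $h=0$ and $s_{21}\ne0$.} Now $S$ is a single nilpotent block with kernel $L$. From~\eqref{eq:block} we get an adapted basis $\eps X_1,X_2,X_3$, in which $s=2\re(\vp^2\bar\vp^1)$. In terms of $y'=y-\frac12\bar vx^2$, the potentials are
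\begin{gather*}
Q=2\re(\bar xy'),\qquad P=2\re(\bar xz)+\eps|y'|^2+2\re(cx^2\bar y')+k|x|^4,\\
c=\tfrac12(\eps\bar v-\bar\gamma),\qquad k=\tfrac12\re\bigl((\beta-\gamma+\eps v)\bar v\bigr).
\end{gather*}

We claim that $k=0$. To see this, we may assume $v\ne0$. Then $a_{22}$ is real, so it vanishes by~\eqref{eq:diagonal}. From $D\cdot s=0$ we get $a_{11}=0$ and $\re a_{21}=0$. From $D\cdot g=2s$ we get $a_{33}=0$ and $a_{32}=2+\eps a_{21}$. The component along $\vp^{1\bar1}$ of the derivation property for $\vp^3$ is now $a_{32}v=(\gamma-\beta)a_{21}$, that is,
\[(\beta-\gamma+\eps v)a_{21}=-2v.\]
Since $a_{21}$ is imaginary, so is $(\beta-\gamma+\eps v)\bar v$. This proves the claim.

Setting $w'=w-cx$, we obtain
\[F\equiv2\re(\bar xz)+\eps|y'|^2+\tau|w'|^2-(w'+\bar w')Q+\tfrac\tau2Q^2.\]
This is a potential for the quotient $K$ of $\lie s(S,0,\tau)$.

In every case, the equivalence follows from Theorem~\ref{thm:potential} and Lemma~\ref{lemma:lift}.
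\end{proof}

\begin{proposition}\label{prop:noninvariant}
If $S(L)\not\subset L$, then $\tg$ is equivalent to a structure in row 6 of Table~\ref{table}.
\end{proposition}
\begin{proof}
By~\eqref{eq:closed}, $s_{33}=0$, so $S(L)$ is a line in $L^\perp$ different from $L$. We can therefore choose an adapted basis with $Z_2=SZ_3$. In any such basis $s_{32}=\eps$ and $s_{31}=0$. Equations~\eqref{eq:structure} and~\eqref{eq:closed} give $v=\delta=0$ and $\gamma=-\beta=\bar\alpha$. Multiplying the whole basis by a complex number of modulus one, we obtain
\begin{equation}\label{eq:rowsix}
d\vp^2=0,\qquad d\vp^3=\alpha(\vp^{12}-\vp^{1\bar2}+\vp^{2\bar1}),\qquad \alpha>0.
\end{equation}
The derivation property gives
\[a_{33}=a_{11}+a_{22}=a_{11}+\bar a_{22}=\bar a_{11}+a_{22},\]
so $a_{11},a_{22},a_{33}$ are real. The coefficients of $\vp^3\bar\vp^1$ and $|\vp^2|^2$ in $D\cdot g=2s$, and of $\vp^3\bar\vp^2$ in $D\cdot s=hs$, give
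\[a_{33}+a_{11}=0,\qquad s_{22}=\eps a_{22},\qquad a_{33}+a_{22}=h.\]
Hence the complex trace of $S$ is $\eps s_{22}=a_{22}=\frac23h$. By Proposition~\ref{prop:spectrum}, this trace is an integer multiple of $h/2$. It follows that $h=0$ and $S^3=0$.

The basis $\eps S^2Z_3,SZ_3,Z_3$ is then adapted, and we may assume that it is the one chosen above. In it, $s=2\eps\re(\vp^3\bar\vp^2)$. After a $\cD$-homothety of ratio $a$, the corresponding basis is $a^{-1}Z_1,a^{-1/2}Z_2,Z_3$, and $\alpha$ becomes $a^{-3/2}\alpha$. So we can arrange that $\alpha=2$ in~\eqref{eq:rowsix}. Now $\cg$, $S$ and $h$ are as in row 6, and Theorem~\ref{thm:potential} applies.
\end{proof}

We will need a curvature invariant of row 6. The metric induces a Hermitian product $(\cdot,\cdot)$ on linear forms. It extends to holomorphic quadratic forms by
\[(l_1l_2,l_3l_4)=(l_1,l_3)(l_2,l_4)+(l_1,l_4)(l_2,l_3).\]
If $\cR=\sum c_{ij}q_i\bar q_j$, with the $q_i$ holomorphic quadratic forms, the \emph{curvature operator} is $\hat\cR(q)=\sum c_{ij}(q,q_j)q_i$. Multiplying the metric by $a$ divides $\hat\cR$ by $a$.

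\begin{lemma}\label{lemma:cube}
In row 6, $R_K$ has zero kernel, $\Tr\hat\cR_K=0$ and $\Tr\hat\cR_K^3=12\eps$.
\end{lemma}
\begin{proof}
For $\zeta=(x,y,z)$ we have
\[S\zeta=(\eps y,z,0),\qquad C_P=(0,-\eps x^2,0),\qquad Q_{2,1}=\eps(y^2\bar x-2xy\bar y).\]
Lemma~\ref{lemma:curvature} gives
\begin{gather*}
\cR_K=2\re(q_1\bar q_2)-\eps|q_3|^2+2\re(q_4\bar q_5)+\tau|q_6|^2,\\
q_1=y^2,\quad q_2=\tfrac\tau2z^2-\eps xw,\quad q_3=zw+\eps x^2,\quad q_4=2\eps xy,\quad q_5=yw,\quad q_6=yz.
\end{gather*}
The $q_i$ are linearly independent. So $\partial_X\cR_K=0$ implies $\partial_Xq_i=0$ for all $i$, and hence $X=0$.

The nonzero products of the coordinates are $(x,z)=1$, $(y,y)=\eps$ and $(w,w)=\tau$. We find $(q_2,q_3)=\tau\eps-\eps\tau=0$. Up to order, the only nonzero products among the $q_i$ are $(q_1,q_1)=(q_4,q_6)=2$ and $(q_5,q_5)=\eps\tau$. The operator $\hat\cR_K$ takes values in the span of the $q_i$, where it acts by
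\[q_1\mapsto2q_2,\quad q_2\mapsto0,\quad q_3\mapsto0,\quad q_4\mapsto2\tau q_6,\quad q_6\mapsto2q_5,\quad q_5\mapsto\eps\tau q_4.\]
The two traces follow.
\end{proof}

\begin{remark}
In row 6, $\lie k$ is nilpotent of dimension eight with center $\Span b$, so its complex structure is strongly non-nilpotent. Latorre and Ugarte found an eight-dimensional complex structure of this kind admitting pseudo-K\"ahler metrics~\cite{LU1}, and proved that it is the only one~\cite{LU2}. Thus, $\lie k$ is their example.
\end{remark}

\section{Classification of $\lie z$-standard Sasaki structures}
In this section we assemble the lists and prove that they have no repetitions. The potentials determined by~\eqref{eq:block} and by Table~\ref{table} are invariant under conjugation of the coordinates. When comparing these structures, we can therefore assume that the map in Lemma~\ref{lemma:reeb} is complex-linear.

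\begin{theorem}\label{thm:abelian}
Every $\lie z$-standard Sasaki Lie algebra of dimension $2n+3$ with abelian K\"ahler reduction is equivalent to one of the following:
\begin{enumerate}
\item $\lie s(S,2,\tau)$, where $\tau=\pm1$ and the type of $S$ is any ordered pair of signed partitions of total size $n$, attached to the eigenvalues $0$ and $1$;
\item $\lie s(S,0,\tau)$, where $\tau=\pm1$ and $S\ne0$ is nilpotent; its type is any signed partition of $n$ with a part greater than $1$, taken up to simultaneous reversal of the signs of all even parts;
\item the Heisenberg algebra, with transverse signature $(2p,2q)$, $p+q=n+1$.
\end{enumerate}
No two of these are weakly equivalent. Their number $N_n$ is given by
\begin{align*}
\sum_{n\ge0}N_nt^n&=2\prod_{j\ge1}\frac1{(1-t^j)^4}+\prod_{j\ge1}\frac1{(1-t^j)^2}+\prod_{j\ge1}\frac1{(1-t^{2j-1})^2(1-t^{4j})}-\frac t{(1-t)^2}\\
&=4+11t+34t^2+93t^3+236t^4+\dotsb.
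\end{align*}
\end{theorem}
\begin{proof}
By Corollary~\ref{cor:constant}, the Lie algebra is equivalent to some $\lie s(S,h,\tau)$ with $h\in\{0,2\}$. The possible types are given by Proposition~\ref{prop:spectrum}. If $h=0$, changing the sign of $e_0$ replaces $S$ with $-S$. If moreover $S=0$, then $\lie k$ is abelian and we are in the third case. So the list is complete.

Lemma~\ref{lemma:type} separates the entries of the first kind from each other and from the rest. Suppose, then, that $\lie s(S,0,\tau)$ and $\lie s(S',0,\tau')$ are weakly equivalent. A $\cD$-homothety does not change the type of a nilpotent $S$, so we may assume that they are locally isometric. As $\Ric_K=0$, Lemma~\ref{lemma:reeb} allows us to identify $\lie k$ and $\lie k'$ as Hermitian vector spaces so that the curvatures agree. Writing $\hat s=\langle S^2\zeta,\zeta\rangle$, Lemma~\ref{lemma:curvature} gives
\begin{equation}\label{eq:compare}
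\cR_K=\tfrac\tau2s^2-|w|^2\hat s=\tfrac{\tau'}2s'^2-|w'|^2\hat s'.
\end{equation}

Let $U$ be the space of linear forms $\langle S\zeta,\zeta_0\rangle$, with $\zeta_0\in\cg$. We claim that $\cR_K$ determines $U$. Treating the antiholomorphic variables in $\cR_K$ as parameters, we obtain the quadratic forms
\[\tfrac\tau2\langle S\zeta,\zeta_0\rangle^2-w\bar w_0\langle S^2\zeta,\zeta_0\rangle.\]
Their span contains the square of every element of $U$. All of them vanish on $\ker S\oplus\C$, which is the annihilator of $U$. So $U$ is precisely the set of linear forms whose square lies in this span. This proves the claim, and $U=U'$.

Choose a vector $X$ annihilated by $U$ with $w(X)=1$, and let $c=w'(X)$. The operator $\partial_X$ kills $s$, $s'$, $\hat s$ and $\hat s'$. Applying it to~\eqref{eq:compare}, and then applying its conjugate, we get
\[\bar w\hat s=c\,\bar w'\hat s',\qquad \hat s=|c|^2\hat s'.\]
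If $\hat s\ne0$, it follows that $w'=cw$, and so $|w|^2\hat s=|w'|^2\hat s'$. By symmetry, this last equality also holds if $\hat s'\ne0$, and it is trivial if both forms vanish. Hence $\tau s^2=\tau's'^2$.

If $S=0$, then $S'=0$, and the signature identifies the entry. Otherwise $\tau=\tau'$ and $s=\pm s'$, so $S\oplus0$ and $\pm S'\oplus0$ have the same type. Removing one block $(0,1,\tau)$ shows that $S$ and $\pm S'$ have the same type.

It remains to count. Signed partitions have generating function $\sum p_nt^n=\prod(1-t^j)^{-2}$, which accounts for the first term. A signed partition is fixed by the reversal exactly when each even size occurs equally often with the two signs. So the number $f_n$ of fixed ones is generated by the third product. There are $n+1$ signed partitions with all parts equal to $1$. The second and third kinds therefore contribute
\[2\Bigl(\frac{p_n+f_n}2-(n+1)\Bigr)+(n+2)=p_n+f_n-n.\qedhere\]
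\end{proof}

\begin{theorem}\label{thm:nine}
Let $\tg$ be a $\lie z$-standard Sasaki Lie algebra with arbitrary K\"ahler reduction.
\begin{enumerate}
\item If $\dim\tg\le7$, then $\tg$ is equivalent to an entry of Theorem~\ref{thm:abelian}.
\item If $\dim\tg=9$, then $\tg$ is equivalent to one of the $93$ entries of Theorem~\ref{thm:abelian} or one of the $30$ entries of Table~\ref{table}. No two of these are weakly equivalent.
\end{enumerate}
Thus, up to isometry and $\cD$-homothety, there are exactly $4$, $11$, $34$ and $123$ such structures in dimensions $3$, $5$, $7$ and $9$.
\end{theorem}
\begin{proof}
Completeness follows from Theorem~\ref{thm:abelian} and Propositions~\ref{prop:four}, \ref{prop:invariant} and~\ref{prop:noninvariant}. We must show that an entry of Table~\ref{table} is not weakly equivalent to any other entry. By Lemma~\ref{lemma:type}, we can treat the two values of $h$ separately.

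Let $h=2$. By Lemma~\ref{lemma:type}, two weakly equivalent entries have the same $\tau$, the same type of $S$, and the same ratio $a$. In rows 1, 2, 3, 4 the operator $S$ is a projection, of rank $0$, $3$, $1$, $2$ respectively, and the signature of $g$ determines $\eps$. It remains to distinguish each of these entries from $\lie s(S,2,\tau)$, and to distinguish the two values of $k$ in rows 1 and 2. Consider
\[\mathcal W=\cR_K-\tfrac\tau2(s+\tau|w|^2)^2.\]
By Lemma~\ref{lemma:curvature}, $\mathcal W=0$ for $\lie s(S,2,\tau)$, and $\mathcal W=k|x|^4$ in rows 1 and 2. In rows 3 and 4, $\mathcal W$ restricts to $-\eps|x|^4$ on $\{w=0\}$. By Proposition~\ref{prop:ricci}, $s+\tau|w|^2$ is a fixed multiple of the Ricci tensor. So $\mathcal W$ separates the two entries whenever Lemma~\ref{lemma:reeb} applies to one of them.

If $S\ne\id$, one of the two entries has abelian reduction or lies in row 1. Its curvature tensor has nonzero kernel, containing $\ker S$ or $Z_2$ respectively, and the lemma applies. If $S=\id$, the Ricci operator of the rescaled metric on $K$ is $-\tau(2n+4)a^{-1}\id$, and the lemma applies unless $\tau=-1$ and $a=1$. In that case $\mathcal W$ is the polynomial of $R_K-R_4$. By~\eqref{eq:oneill},
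\begin{equation}\label{eq:weyl}
\tilde g\bigl((\tilde R-R_1)(X,Y)Y,X\bigr)=-8k\,\bigl((d\re x\wedge d\im x)(X,Y)\bigr)^2,
\end{equation}
where $k=0$ for the abelian reduction. The sign of this expression is an isometry invariant, and it determines $k$.

Let $h=0$, so that Lemma~\ref{lemma:reeb} always applies. In row 5 we have $\cR_K=-\tau|x|^4$. For abelian reductions, $\cR_K$ is given by~\eqref{eq:compare}. In both cases the kernel is nonzero, so Lemma~\ref{lemma:cube} separates row 6 from all other entries. Within row 6, the sign of $\Tr\hat\cR_K^3$ determines $\eps$, and the signature then determines $\tau$.

The two entries of row 5 have different signatures. Suppose that one of them is weakly equivalent to $\lie s(S',0,\tau')$. The space $U$ in the proof of Theorem~\ref{thm:abelian} is then spanned by $x$, so $S'$ has rank one and $\hat s'=0$. Comparing the signs of the curvature polynomials gives $\tau'=-\tau$. Now $\lie k'$ contains the block of size two of $S'$, which has Hermitian signature $(1,1)$, and a line of sign $-\tau$ orthogonal to it. Its Hermitian form thus has at least two squares of sign $-\tau$. In row 5 there is only one, a contradiction.
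\end{proof}

Specializing to Einstein metrics, we determine the isometry types of the structures of dimension at most $7$ listed in~\cite{CRS2}, and extend that classification to dimension $9$.

\begin{corollary}
A $\lie z$-standard Sasaki--Einstein metric has constant curvature if its dimension is at most $7$ or its reduction is abelian. In dimension $9$ there are exactly four isometry classes of nonconstant curvature, given by row 2 of Table~\ref{table} with $\tau=-1$.
\end{corollary}
\begin{proof}
Assume $h\geq0$. By Proposition~\ref{prop:ricci} and~\eqref{eq:oneill}, the metric is Einstein if and only if $h=2$, $\tau=-1$ and $S=\id$. By Lemma~\ref{lemma:type}, the equivalent entry of our lists has the same properties, and the $\cD$-homothety involved is trivial. The claim follows from Theorems~\ref{thm:abelian} and~\ref{thm:nine} and from~\eqref{eq:weyl}, which holds with $k=0$ for $\lie s(\id,2,-1)$ in any dimension.
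\end{proof}

Finally, we show that finiteness fails beyond dimension $9$.

\begin{theorem}\label{thm:eleven}
In every odd dimension $2n+3\ge11$, there is a one-parameter family of $\lie z$-standard Sasaki Lie algebras, no two of which are weakly equivalent.
\end{theorem}
\begin{proof}
Let $\lie n$ be the pseudo-K\"ahler Lie algebra $\lie k$ of row 6, with $\eps=\tau=1$. It has complex dimension $4$, and it is nilpotent because $h=0$ and $D$ is nilpotent. For $c>0$, multiply its metric by $c$, and let $\cg_c$ be its direct sum with the abelian K\"ahler Lie algebra $\C^{n-4}$.

For the datum $(\cg_c,0,2,1)$, the group $K$ is the product of $\check G_c$ and a hyperbolic plane. The curvature polynomial of the second factor is $\frac12|w|^4$, so its curvature operator is the identity. By Lemma~\ref{lemma:cube},
\[\frac{\Tr\hat\cR_K^3}{(\Tr\hat\cR_K)^3}=1+\frac{12}{c^3}.\]
This ratio is unchanged by $\cD$-homotheties. The eigenvalues of $\Ric_K$ are nonpositive, so Lemma~\ref{lemma:reeb} applies after any $\cD$-homothety. Hence the ratio is invariant under weak equivalence, and it determines $c$.
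\end{proof}

\end{document}
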